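\documentclass[a4paper,oneside]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb}
\usepackage{amsthm}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\TT}{\mathbb{T}}
\newcommand{\Add}{\operatorname{Add}}
\newcommand{\dom}{\operatorname{dom}}
\newcommand{\res}{\mathbin{\upharpoonright}}

\begin{document}

\title[A Short Proof of Ben Shalom's Theorem]{A Short Proof of Ben Shalom's Theorem on Failure of GCH at a Measurable Cardinal}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Assume GCH. Suppose that $j:V\longrightarrow M$ has critical point $\kappa$, that $M$ is closed under $\kappa$-sequences, and that $M$ computes $\kappa^{+\gamma}$ correctly for a successor ordinal $\gamma<\kappa$. Y.~Ben Shalom proved that the derived extender embedding lifts, with no further forcing, through the Easton iteration which adds $\alpha^{+\gamma}$ Cohen subsets to each inaccessible $\alpha\leq\kappa$. We give a short proof. The missing generic is the composition of one Cohen subset of $j(\kappa)$ with an injection of $j(\kappa^{+\gamma})$ into $j(\kappa)$, and the injection is defined in the ground model by a single recursion. No system of elementary submodels is built, and no surgery is needed.
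\end{abstract}

\maketitle

\section{Introduction}

The starting point is a theorem of H.~Woodin, presented in \cite{Cum}:

\begin{thm}[Woodin]
Assume GCH. If $\kappa$ is the critical point of a definable elementary embedding $j:V\longrightarrow M$ with ${}^{\kappa}M\subseteq M$ and $\kappa_{M}^{++}=\kappa^{++}$, then in some cofinality preserving extension $\kappa$ is measurable and $2^{\kappa}=\kappa^{++}$.
\end{thm}

Write $\PP^{\gamma}$ for the Easton support iteration of length $\kappa+1$ which forces with $\Add(\alpha,\alpha^{+\gamma})$ at the inaccessible stages $\alpha$ and does nothing at the others. Woodin forces with $\PP^{2}$, and then forces once more to obtain a generic for the last stage of $j(\PP^{2})$. Y.~Ben Shalom \cite{BS} showed that the second forcing can be omitted, and that the gap can be widened. Our purpose is to give a short proof of his result:

\begin{thm}[Ben Shalom]\label{thm:main}
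Assume GCH. Suppose that $\kappa$ is the critical point of a definable elementary embedding $j:V\longrightarrow M$ with ${}^{\kappa}M\subseteq M$, and that $\kappa_{M}^{+\gamma}=\kappa^{+\gamma}$ for a successor ordinal $\gamma<\kappa$. Let $j_{E}$ be the ultrapower map of the $(\kappa,\kappa^{+\gamma})$-extender derived from $j$. Then in every generic extension by $\PP^{\gamma}$, the map $j_{E}$ lifts to a definable elementary embedding of that extension. In particular, $\kappa$ is measurable there and $2^{\kappa}=\kappa^{+\gamma}$.
\end{thm}

\begin{rem}
The statement in \cite{BS} speaks of lifting $j$, which is replaced by $j_{E}$ at the start of the proof \cite[Lemma 2.4]{BS}. Some such replacement is necessary. Suppose that $V_{\mu+1}\subseteq M$, where $\mu$ is the first inaccessible above $\kappa$. A lift of $j$ itself would supply a generic over $M$ for stage $\mu$ of $j(\PP^{\gamma})$, and so an unbounded subset of $\mu$ with no unbounded subset in $V$. A forcing of size less than $\mu$ adds no such set.
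\end{rem}

Put $\lambda=\kappa^{+\gamma}$. Ben Shalom's idea, which we keep, is to spread a Cohen generic on $j(\kappa)$ over $j(\lambda)$ by a one to one map whose small pieces lie in the target model \cite[Lemma 2.18]{BS}. Most of his paper is spent on finding that map. He builds a well ordered system of elementary submodels, and shows by walks along clubs that the part of each model already covered by its predecessors is covered by $\kappa$ of them. The resulting generic must still be corrected by Woodin's surgery (see \cite{Cum,Gol}). M.~Gitik and O.~Keshet \cite{GK} recently gave another proof, under the extra assumption that $\kappa_{M}^{+\eta}=\kappa^{+\eta}$ for all $\eta\leq\gamma$, and used square sequences to reach gaps above $\kappa$. They keep the construction of submodels for $\gamma=2$ and continue by induction on $\gamma$.

Here the map is written down directly, in Lemma \ref{lem:main}. It also sends $j(\alpha)$ to $\alpha$ for every $\alpha<\lambda$. As a result the generic at stage $\kappa$ serves as a master condition, and surgery becomes unnecessary. The pattern of the recursion, which passes from a cardinal to its initial segments and from each of these to its cardinality, is familiar from Davies trees (see \cite{SS}) and from the coherent families of Koszmider \cite{Kos} and Eskew \cite{Esk}. Section \ref{sec:prelim} consists of standard arguments, and the theorem is proved in Section \ref{sec:add}.

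\section{Preliminaries}\label{sec:prelim}

Fix $j$, $M$, $\kappa$ and $\gamma$ as in Theorem \ref{thm:main}, and let $\lambda=\kappa^{+\gamma}$. Since $j(\kappa)$ is inaccessible in $M$, we have $\lambda<j(\kappa)$.

\subsection{Ultrapowers and Extenders}

Recall that
\[
X=\{j(f)(a)\mid f:\kappa\longrightarrow V,\ a<\lambda\}
\]
is an elementary substructure of $M$ containing the range of $j$. The extender ultrapower $M_{E}$ is its transitive collapse, and $j_{E}$ is $j$ followed by the collapsing map.

\begin{lem}
$j_{E}:V\longrightarrow M_{E}$ satisfies the hypotheses of Theorem \ref{thm:main}.
\end{lem}

\begin{proof}
We have $\lambda\subseteq X$, and $\lambda=\kappa_{M}^{+\gamma}$ is definable in $M$ from elements of $X$. So the collapse fixes every ordinal $\leq\lambda$. Hence $j_{E}$ has critical point $\kappa$ and $\kappa_{M_{E}}^{+\gamma}=\lambda$.

It remains to see that $X$ contains any given sequence $\langle j(f_{\xi})(a_{\xi})\mid\xi<\kappa\rangle$ of its elements. In $M$, GCH holds and $\lambda$ is a successor cardinal above $\kappa$. So $X$ contains a function from $\lambda$ onto $({}^{\kappa}\lambda)^{M}={}^{\kappa}\lambda$, and therefore $\langle a_{\xi}\mid\xi<\kappa\rangle\in X$. It also contains $\langle j(f_{\xi})\mid\xi<\kappa\rangle=j(\langle f_{\xi}\mid\xi<\kappa\rangle)\res\kappa$. The given sequence is definable from these two.
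\end{proof}

From now on $j=j_{E}$ and $M=M_{E}$, so that
\begin{equation}\label{eq:ext}
M=\{j(f)(a)\mid f:\kappa\longrightarrow V,\ a<\lambda\}.
\end{equation}

\begin{lem}\label{lem:cont}
If $\mu$ is a cardinal and $\kappa<\mu\leq\lambda$, then $j''\mu$ is cofinal in $j(\mu)$.
\end{lem}

\begin{proof}
As $\gamma<\kappa$, either $\mu$ has cofinality less than $\kappa$ or it is regular. In the first case take a cofinal $C\subseteq\mu$ of size less than $\kappa$. Then $j''C=j(C)$ is cofinal in $j(\mu)$. In the second case, any $x<j(\mu)$ is $j(f)(a)$ for some $f:\kappa\longrightarrow\mu$. The range of $f$ is bounded by some $\alpha<\mu$, and then $x\leq j(\alpha)$.
\end{proof}

\subsection{Initial Forcing}

For an ordinal $\theta\geq\alpha$ we take $\Add(\alpha,\theta)$ to consist of the partial functions from $\theta$ to $2$ of size less than $\alpha$, and we identify a generic filter for it with its union. Write $\PP^{\gamma}=\PP_{\kappa}\ast\dot{\QQ}$, and let $G\ast g$ be generic for it over $V$. Thus $\QQ=\Add(\kappa,\lambda)^{V[G]}$ and $g:\lambda\longrightarrow2$.

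We use the following general facts, for which see \cite[Sections 7--9]{Cum}. A forcing is called $\leq\lambda$-closed if its decreasing sequences of length at most $\lambda$ have lower bounds.
\begin{enumerate}
\item[(a)] Since $\kappa$ is Mahlo, $\PP_{\kappa}$ is $\kappa$-c.c.\ and may be regarded as a subset of $V_{\kappa}$. In $V[G]$, $\kappa$ is inaccessible and $\QQ$ is $\kappa^{+}$-c.c. Cardinals $\geq\kappa$ are preserved in $V[G\ast g]$, and $2^{\kappa}=\lambda$ there.
\item[(b)] If $K$ is generic over $V$ for a $\kappa^{+}$-c.c.\ forcing which belongs to $M$, then $M[K]$ is closed under $\kappa$-sequences in $V[K]$.
\item[(c)] Suppose that an initial part of an Easton support iteration is $\lambda^{+}$-c.c., and that all later nontrivial stages occur at inaccessibles above $\lambda$ and are forced to be $\leq\lambda$-closed. Then the remaining part is forced to be $\leq\lambda$-closed.
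\item[(d)] (Silver) Let $k:N\longrightarrow N'$ be elementary, and let $K$ and $K'$ be generic for $\mathbb{S}$ over $N$ and for $k(\mathbb{S})$ over $N'$. If $k''K\subseteq K'$, then $\tau^{K}\mapsto k(\tau)^{K'}$ is an elementary embedding of $N[K]$ into $N'[K']$ which extends $k$.
\end{enumerate}

The first $\kappa$ stages of $j(\PP_{\kappa})$ form $\PP_{\kappa}$. By (b) and $\kappa_{M}^{+\gamma}=\lambda$, stage $\kappa$ is $\QQ$. So $G\ast g$ is generic over $M$ for the first $\kappa+1$ stages.

\begin{lem}\label{lem:initial}
There are $H,c\in V[G\ast g]$ such that:
\begin{enumerate}
\item $G\ast g\ast H$ is generic for $j(\PP_{\kappa})$ over $M$.
\item $c:j(\kappa)\longrightarrow2$ is generic for $\Add(j(\kappa),j(\kappa))^{M^{*}}$ over $M^{*}=M[G\ast g\ast H]$.
\item $c\res\lambda=g$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $\RR$ be $\PP_{\kappa}$ followed by $\Add(\kappa,\kappa)$. By the $\kappa$-c.c.\ we need only names from $V_{\kappa}$, so we may assume that $|\RR|=\kappa$. In $M$, factor $j(\RR)$ as $\PP^{\gamma}\ast\dot{\TT}$. Here $\TT\in M[G\ast g]$ is the rest of $j(\PP_{\kappa})$ followed by $\Add(j(\kappa),j(\kappa))$. As $\lambda=\kappa_{M}^{+\gamma}$ and $\gamma<\kappa$, no cardinal in $(\kappa,\lambda]$ is inaccessible in $M$. So $\TT$ is $\leq\lambda$-closed in $M[G\ast g]$, by (c). Since $g\in M[G\ast g]$ and $\lambda<j(\kappa)$, the pair $t_{0}=(1,\check{g})$ is a condition in $\TT$.

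Each dense $D\subseteq j(\RR)$ in $M$ induces a dense set
\[
\bar{D}=\{\dot{t}^{G\ast g}\mid(p,\dot{t})\in D\text{ for some }p\in G\ast g\}\subseteq\TT,
\]
and a filter on $\TT$ which meets every $\bar{D}$ is generic over $M[G\ast g]$. By GCH, enumerate in $V$ the functions from $\kappa$ to the dense subsets of $\RR$ as $\langle f_{\xi}\mid\xi<\kappa^{+}\rangle$. By \eqref{eq:ext}, every such $D$ is $D_{\xi,a}=j(f_{\xi})(a)$ for some $\xi<\kappa^{+}$ and $a<\lambda$.

In $V[G\ast g]$ choose a decreasing sequence $\langle t_{\xi}\mid\xi<\kappa^{+}\rangle$ in $\TT$, beginning with $t_{0}$, such that for each $a<\lambda$ the condition $t_{\xi+1}$ extends an element of $\bar{D}_{\xi,a}$. The successor step is possible because $\langle\bar{D}_{\xi,a}\mid a<\lambda\rangle$ belongs to $M[G\ast g]$, where $\TT$ is $\leq\lambda$-closed. At a limit step, the sequence built so far belongs to $M[G\ast g]$ by (b), so it has a lower bound. The $t_{\xi}$ generate a generic filter $H\ast c$, and $t_{0}$ ensures that $c$ extends $g$.
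\end{proof}

Fix such $H$, $c$ and $M^{*}$. Since $j''G=G$, we can lift $j$ by (d) to
\[
j:V[G]\longrightarrow M^{*}.
\]
Applying \eqref{eq:ext} to names, we see that every element of $M^{*}$ is $j(F)(a)$ for some $a<\lambda$ and some function $F\in V[G]$ with domain $\kappa$.

\section{$\Add(\kappa,\kappa^{+\gamma})$}\label{sec:add}

\subsection{Main Lemma}

This subsection takes place in $V$.

\begin{defn}
Let $\mu$ be an ordinal. A function $e$ with domain $j(\mu)$ is \emph{local} if $e\res j(A)\in M$ for every $A\subseteq\mu$ of size at most $\kappa$.
\end{defn}

\begin{lem}\label{lem:main}
There is a local injection $e:j(\lambda)\longrightarrow j(\kappa)$ such that $e(j(\alpha))=\alpha$ for all $\alpha<\lambda$.
\end{lem}

\begin{proof}
We define local injections $e_{\mu}:j(\mu)\longrightarrow j(\kappa)$ by recursion on the ordinals $\mu\leq\lambda$. For $\mu\leq\kappa$ take the identity. If $\mu>\kappa$ is not a cardinal, take a bijection $b:\mu\longrightarrow|\mu|$ and let $e_{\mu}=e_{|\mu|}\circ j(b)$. This is local, because $j(b)\in M$ maps $j(A)$ onto $j(b''A)$.

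Now let $\mu>\kappa$ be a cardinal. Given $x<j(\mu)$, let $\alpha=\alpha(x)$ be the least ordinal with $x\leq j(\alpha)$. By Lemma \ref{lem:cont}, $\alpha<\mu$. Using ordinal arithmetic, put
\begin{equation}\label{eq:rec}
e_{\mu}(x)=\begin{cases}
\alpha & \text{if }x=j(\alpha),\\
\lambda\cdot(1+e_{\alpha}(x))+\alpha & \text{if }x<j(\alpha).
\end{cases}
\end{equation}
These values are below $j(\kappa)$, which is a cardinal of $M$ greater than $\lambda$. When $e_{\mu}(x)$ is divided by $\lambda$, the remainder is $\alpha$, and the quotient is $0$ in the first case and $1+e_{\alpha}(x)$ in the second. Since $e_{\alpha}$ is injective, so is $e_{\mu}$.

To check locality, let $A\subseteq\mu$ have size at most $\kappa$. Then $A$ has at most $\kappa$ initial segments, so the set
\[
B=\{\alpha<\mu\mid A\cap(\beta+1)\neq A\cap(\alpha+1)\text{ for all }\beta<\alpha\}
\]
has size at most $\kappa$. For $x\in j(A)$ we have
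\[
x\leq j(\alpha)\iff x\in j(A\cap(\alpha+1)),
\]
and so $\alpha(x)\in B$ by minimality. Thus $\alpha(x)$ is the least $\alpha\in B$ with $x\leq j(\alpha)$, and in the second case of \eqref{eq:rec} we have $x\in j(A\cap\alpha)$. It follows that \eqref{eq:rec} computes $e_{\mu}\res j(A)$ from $j(A)$, $\lambda$ and the sequence
\[
\bigl\langle(j(\alpha),\ e_{\alpha}\res j(A\cap\alpha))\mid\alpha\in B\bigr\rangle.
\]
Each term of this sequence is in $M$, by the induction hypothesis. Since ${}^{\kappa}M\subseteq M$, the whole sequence is in $M$, and hence so is $e_{\mu}\res j(A)$.

Finally let $e=e_{\lambda}$. The first case of \eqref{eq:rec} gives $e(j(\alpha))=\alpha$.
\end{proof}

\subsection{Lifting the Embedding}

Take $e$ from Lemma \ref{lem:main}, and define in $V[G\ast g]$
\[
h=c\circ e:j(\lambda)\longrightarrow2.
\]

\begin{lem}\label{lem:generic}
The filter $\{p\in j(\QQ)\mid p\subseteq h\}$ is generic for $j(\QQ)=\Add(j(\kappa),j(\lambda))^{M^{*}}$ over $M^{*}$.
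\end{lem}

\begin{proof}
Let $D\in M^{*}$ be a maximal antichain of $j(\QQ)$. Write $D=j(F)(a)$, where $F\in V[G]$ is a $\kappa$-sequence of maximal antichains of $\QQ$. By the $\kappa^{+}$-c.c.\ of $\QQ$, the domains of the conditions in these antichains have a union of size at most $\kappa$. By the $\kappa$-c.c.\ of $\PP_{\kappa}$, this union is contained in a set $A\subseteq\lambda$ of size $\kappa$ in $V$. By elementarity, $\dom(d)\subseteq j(A)$ for all $d\in D$.

Let $u=e\res j(A)$, which is an injection in $M$. The set
\[
D'=\{q\in\Add(j(\kappa),j(\kappa))^{M^{*}}\mid q\circ u\supseteq d\text{ for some }d\in D\}
\]
belongs to $M^{*}$, and it is dense. Indeed, for any condition $q$ the partial function $q\circ u$ is in $j(\QQ)$, so it is compatible with some $d\in D$. Then $q\cup(d\circ u^{-1})$ is an extension of $q$ in $D'$. As $c$ is generic, it extends some $q\in D'$. For the corresponding $d\in D$ we get $d\subseteq q\circ u\subseteq c\circ e=h$.
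\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
For every $\alpha<\lambda$,
\[
h(j(\alpha))=c(e(j(\alpha)))=c(\alpha)=g(\alpha).
\]
A condition $p\in\QQ$ has size less than $\kappa$, so $j(p)=\{(j(\alpha),p(\alpha))\mid\alpha\in\dom(p)\}$. Therefore $p\subseteq g$ implies $j(p)\subseteq h$. By Lemma \ref{lem:generic} and (d), $j$ lifts to
\[
j^{*}:V[G\ast g]\longrightarrow M^{*}[h],\qquad j^{*}(\tau^{G\ast g})=j(\tau)^{G\ast g\ast H\ast h}.
\]
The sets $H$ and $h$ belong to $V[G\ast g]$. The ground model of a set forcing extension is definable in that extension from a parameter \cite{Lav}, so $j\res V$ is definable in $V[G\ast g]$, and hence so is $j^{*}$. In particular $\{Y\subseteq\kappa\mid\kappa\in j^{*}(Y)\}$ is a normal measure in $V[G\ast g]$, where $2^{\kappa}=\lambda$ by (a).
\end{proof}

\begin{thebibliography}{9}

\bibitem{BS}
Y.~Ben Shalom, \emph{On the Woodin construction of failure of GCH at a measurable cardinal}, arXiv:1706.08143, 2017.

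\bibitem{Cum}
J.~Cummings, \emph{Iterated forcing and elementary embeddings}, in: Handbook of Set Theory (M.~Foreman and A.~Kanamori, eds.), Springer, 2010, 775--883.

\bibitem{Esk}
M.~Eskew, \emph{Coherent forests}, arXiv:1901.01117.

\bibitem{GK}
M.~Gitik and O.~Keshet, \emph{Building generics over ultrapowers by extenders}, arXiv:2612.42773, 2026.

\bibitem{Gol}
M.~Golshani, \emph{Woodin's surgery method}, arXiv:1501.02564, 2015.

\bibitem{Kos}
P.~Koszmider, \emph{On coherent families of finite-to-one functions}, J.~Symbolic Logic \textbf{58} (1993), 128--138.

\bibitem{Lav}
R.~Laver, \emph{Certain very large cardinals are not created in small forcing extensions}, Ann.\ Pure Appl.\ Logic \textbf{149} (2007), 1--6.

\bibitem{SS}
D.~T.~Soukup and L.~Soukup, \emph{Infinite combinatorics plain and simple}, arXiv:1705.06195, 2017.

\end{thebibliography}

\end{document}
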